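\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Perr}{\bar P_{\mathrm{err}}}
\newcommand{\SIC}{\mathcal{S}_{\mathrm{SIC}}}
\newcommand{\MMSE}{\mathrm{MMSE}}
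\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Limits on Classification and Reconstruction from Linear Features with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Renna \emph{et al.} determined how well a nearly low-rank Gaussian mixture signal can be classified or reconstructed from random linear features, when the decoder also sees features of a correlated signal. This paper gives a short, self-contained proof of their diversity-order theorem and of their necessary and sufficient conditions for reconstruction. The ranks that govern the problem are computed by appending random rows one at a time. The expansion of the bound on the misclassification probability comes from one change of variables. The reconstruction conditions come from asking when a noiseless linear system determines the signal.

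The proof also establishes the existence of the leading constant in the expansion, supplies a factor missing from the original expansion for nonzero-mean classes, and extends the diversity-order theorem to any number of side information signals.
\end{abstract}

\section{Introduction}

High-dimensional signals often lie close to a union of low-dimensional affine spaces, so that a few linear features are enough to classify or reconstruct them. Fewer features may suffice when the decoder also observes features of a second, correlated signal, called \emph{side information}.

Renna, Wang, Yuan, Yang, Reeves, Calderbank, Carin and Rodrigues \cite{Renna} quantified this saving for a joint Gaussian mixture model (GMM) whose covariance matrices differ from low-rank matrices by $\sigma^2\I$. Their Theorem~1 states that the Bhattacharyya bound on the misclassification probability behaves as $A(\sigma^2)^d$ when $\sigma\to0$. It expresses the \emph{diversity-order} $d$ through the numbers of features and the ranks of the source. Their Theorems~3--5 locate, to within one feature, the point at which the minimum mean-squared error (MMSE) starts to vanish in this limit. Our purpose is to give simpler proofs of these results.

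\subsection{Related Work}

The only earlier proofs that we know are those of \cite{Renna}. For classification, they compute the rank of a block matrix by a generalized singular value decomposition, and they import from Reboredo \emph{et al.} \cite{Reboredo} the expansion of the Bhattacharyya integral of two Gaussians. The mixture is handled by two bounds that differ by a constant factor. This determines $d$, but does not by itself show that the constant $A$ exists. For reconstruction, they build on the analysis without side information in \cite{RennaRec}. They use expansions of Gaussian MMSE formulas, generalized Schur complements, and a case analysis of a classify-and-reconstruct decoder with mismatched Wiener filters.

The ideas used here have classical sources. The rank formula is an instance of the formula for generic vectors chosen from given subspaces, which goes back to Rado \cite{Rado} and Lov\'asz \cite{Lovasz}. Our change of variables is that of Laplace's method. The upper semicontinuity of the MMSE, by approximation with continuous estimators, is treated by Wu and Verd\'u \cite{WuMMSE}; see also \cite{Domanovitz}. Fixing the signal first, spending one extra random measurement and then applying Fubini's theorem is a familiar argument in distributed compressive sensing \cite{Baron} and analog compression \cite{WuRenyi,Alberti}. We prove everything that we need, and use no result of these papers.

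\subsection{Contributions}

Theorems~1--5 and Corollary~1 below are numbered as in \cite{Renna}. Our contributions are:
\begin{itemize}
\item A proof of Theorem~\ref{th:zero}, including the existence of $A$, from one rank identity and dominated convergence. It uses no joint matrix decomposition and no determinant expansion.
\item A proof of Theorems~\ref{th:gauss}--\ref{th:nec} from the same rank identity. It uses no classification result and no Wiener filter.
\item A single expansion for arbitrary means (Theorem~\ref{th:mean}). It gives the conditions and the polynomial expansion of \cite[Theorem~2]{Renna}, and corrects the exponential expansion stated there.
\end{itemize}
We do not revisit the separate regime of \cite[Section~IV-B]{Renna}, where the side information stays a fixed distance from a low-rank model.

\subsection{Organization}

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:class} and~\ref{sec:rec} state the results on classification and reconstruction, and Section~\ref{sec:concl} concludes. The proofs are in the Appendices. Appendix~\ref{app:zero} alone is a complete proof of Theorem~\ref{th:zero}.

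\subsection{Notation}

Matrices and vectors are set in boldface. We write $[\bL;\bM]$ for $\bL$ stacked on top of $\bM$, and $\im$, $\Null$ and $(\cdot)^\dagger$ for image, null space and pseudoinverse. The two blocks of $\bv\in\R^{n_1}\times\R^{n_2}$ are $\bv_1$ and $\bv_2$. A standard Gaussian matrix has independent $\mathcal N(0,1)$ entries.

\section{Model}
\label{sec:model}

The signal of interest $\x_1\in\R^{n_1}$ and the side information $\x_2\in\R^{n_2}$ are observed through
\begin{equation}
\y=\bPhi\x,\qquad \x=[\x_1;\x_2],\qquad \bPhi=\diag(\bPhi_1,\bPhi_2).
\end{equation}
The kernel $\bPhi_t$ has $m_t\le n_t$ orthonormal rows, and $m=m_1+m_2$. The two row spaces are independent and uniformly distributed.\footnote{Section~II of \cite{Renna} speaks of left rotation invariance. Its rank computation (Lemma~5) assumes isotropic row spaces and treats the kernels as independent, so we state these hypotheses directly.} The kernels are independent of the source and known to the decoder. Errors are computed for fixed kernels, and ``with probability 1'' refers to their draw.

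\subsection{Signal and Side Information}

The signals carry labels $C_1$ and $C_2$, with finitely many values. Let $\mathcal S$ be the set of pairs $a=(i,k)$ for which $p_a=\Pr(C_1=i,C_2=k)$ is positive. Given $(C_1,C_2)=a$,
\begin{equation}
\x=\bar\x+\sigma\w,\qquad \bar\x\sim\mathcal N(\bmu_a,\bSig_a),
\end{equation}
where $\bSig_a$ is positive semidefinite and $\w\sim\mathcal N(\mathbf 0,\I)$ is independent of $\bar\x$ and the labels. The \emph{low-rank regime} is the limit $\sigma\to0$.

\subsection{Geometry of the Source}

Put $V_a=\im\bSig_a$ and $V_{ab}=V_a+V_b=\im(\bSig_a+\bSig_b)$. For a subspace $V\subseteq\R^{n_1}\times\R^{n_2}$, let $r=r(V)$ be its dimension, and let $r_t=r_t(V)$ be the dimension of its projection on $\R^{n_t}$. Note that $r\le r_1+r_2$. For $a=(i,k)$ and $b=(j,\ell)$, these three numbers are the ranks $r_{\x}^{(ik)},r_{\x_1}^{(ik)},r_{\x_2}^{(ik)}$ of \cite{Renna} when $V=V_a$, and the ranks with superscript $(ik,j\ell)$ when $V=V_{ab}$. Define
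\begin{align}
\rho(V)&=\min\{r,\ r_1+m_2,\ m_1+r_2,\ m_1+m_2\}
=\min\{r,\ \min\{m_1,r_1\}+\min\{m_2,r_2\}\},\label{eq:rho}\\
\tau(V)&=\min\{r_1,\ \max\{r-r_2,\ r-m_2\}\}.\label{eq:tau}
\end{align}
We will see that $\rho(V)$ is the dimension of $\bPhi V$, and that $\tau(V)$ is the number of features of $\x_1$ needed to determine $\x_1$ when $\x\in V$.

\section{Classification with Side Information}
\label{sec:class}

Let $f_a$ be the density of $\y$ given the labels $a$, and let $F_i=\sum_{a=(i,k)\in\mathcal S}p_af_a$. The probability that the maximum \emph{a posteriori} classifier mistakes $C_1$ is at most the union--Bhattacharyya bound
\begin{equation}
\Perr(\sigma^2)=\sum_{i\ne j}\int\sqrt{F_i(\y)F_j(\y)}\,d\y .
\label{eq:bound}
\end{equation}
Let $\SIC$ be the set of pairs $(a,b)\in\mathcal S^2$ whose first labels differ. We assume that it is not empty, and put
\begin{equation}
d_{ab}=\frac12\left(\rho(V_{ab})-\frac{\rho(V_a)+\rho(V_b)}2\right).
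\end{equation}

\subsection{Zero-Mean Classes}

\begin{theorem}
\label{th:zero}
Suppose that $\bmu_a=\mathbf 0$ for all $a\in\mathcal S$. With probability 1,
\[
\rank(\bPhi\bSig_a\bPhi^\T)=\rho(V_a),\qquad
\rank(\bPhi(\bSig_a+\bSig_b)\bPhi^\T)=\rho(V_{ab})
\]
for all $a,b\in\mathcal S$, and there is a constant $A>0$ such that, as $\sigma\to0$,
\begin{equation}
\Perr(\sigma^2)=A(\sigma^2)^d+o\big((\sigma^2)^d\big),\qquad d=\min_{(a,b)\in\SIC}d_{ab}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:zero}.
\end{IEEEproof}

The exponent has a geometric meaning. Two components can be confused only in a tube of width about $\sigma$ around $\bPhi V_a\cap\bPhi V_b$. The quantity $\sigma^{2d_{ab}}$ is the volume of that tube times the geometric mean of the heights of the two densities.

To say when the bound vanishes, we attach to subspaces $V\subsetneq V'$ a region $\mathcal R(V,V')$ of pairs $(m_1,m_2)$. It is given by the following table, where $r,r_1,r_2$ refer to $V$. We also put $\mathcal R(V,V)=\emptyset$.
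\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Case & $r_1(V')>r_1$ & $r_2(V')>r_2$ & Region $\mathcal R(V,V')$\\
\hline
1 & yes & yes & $m_1>r_1$, or $m_2>r_2$, or $m_1+m_2>r$\\
2 & no & no & $m_1>r-r_2$ and $m_2>r-r_1$ and $m_1+m_2>r$\\
3 & yes & no & $m_1>r_1$, or ($m_1>r-r_2$ and $m_1+m_2>r$)\\
4 & no & yes & $m_2>r_2$, or ($m_2>r-r_1$ and $m_1+m_2>r$)\\
\hline
\end{tabular}
\end{center}

\begin{corollary}
\label{cor:regions}
For zero-mean classes, with probability 1, $\Perr(\sigma^2)\to0$ if and only if
\[
(m_1,m_2)\in\mathcal R(V_a,V_{ab})\cup\mathcal R(V_b,V_{ab})\qquad\text{for all }(a,b)\in\SIC .
\]
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:regions}.
\end{IEEEproof}

In particular, there is an error floor if $V_a=V_b$ for some $(a,b)\in\SIC$. In each of the four cases of \cite[Corollary~1]{Renna}, the two regions come from the same row of the table, and any dimension that does not grow is common to $V_a$ and $V_b$. Their union is then obtained by replacing each threshold by its minimum over $a$ and $b$, which is the form given there.

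\subsection{Nonzero-Mean Classes}

Let $\delta_{ab}$ be the distance between the affine spaces $\bPhi(\bmu_a+V_a)$ and $\bPhi(\bmu_b+V_b)$. Put
\[
\delta=\min_{(a,b)\in\SIC}\delta_{ab},\qquad
d=\min\{d_{ab}:(a,b)\in\SIC,\ \delta_{ab}=\delta\}.
\]

\begin{theorem}
\label{th:mean}
With probability 1, there is a constant $A>0$ such that, as $\sigma\to0$,
\begin{equation}
\Perr(\sigma^2)=(A+o(1))\,(\sigma^2)^d\,e^{-\delta^2/(8\sigma^2)}.
\label{eq:mean}
\end{equation}
Moreover, $\delta_{ab}>0$ if and only if $(m_1,m_2)\in\mathcal R\big(V_{ab},\,V_{ab}+\spn(\bmu_a-\bmu_b)\big)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:mean}.
\end{IEEEproof}

Here $r_t$ grows exactly when block $t$ of $\bmu_a-\bmu_b$ lies outside the projection of $V_{ab}$ on $\R^{n_t}$. The table therefore gives the four conditions of \cite[Theorem~2]{Renna}. When $\delta=0$, \eqref{eq:mean} is the polynomial expansion in that theorem.

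When $\delta>0$, that theorem asserts the form $(B+o(1))e^{-C/\sigma^2}$, which omits the factor $(\sigma^2)^d$. The factor is needed. Take $n_1=m_1=2$, $n_2=m_2=1$, and two equiprobable components with different first labels. Let $\bSig_a=\diag(1,0,0)$, $\bSig_b=\mathbf 0$ and $\bmu_b-\bmu_a=(0,1,0)^\T$. Then $\bPhi$ is orthogonal, and integration coordinate by coordinate gives
\[
\Perr(\sigma^2)=\left(\frac{2\sigma\sqrt{1+\sigma^2}}{1+2\sigma^2}\right)^{1/2}e^{-1/(8\sigma^2)}
\sim\sqrt{2\sigma}\;e^{-1/(8\sigma^2)} .
\]

\section{Reconstruction with Side Information}
\label{sec:rec}

We now allow arbitrary means and study $\MMSE(\sigma^2)=\E\|\x_1-\E[\x_1|\y]\|^2$. By \eqref{eq:tau},
\[
m_1\ge\tau(V)\iff m_1\ge r_1\quad\text{or}\quad
\begin{cases}m_1\ge r-r_2\\ m_1+m_2\ge r,\end{cases}
\]
and the same holds with all inequalities strict. These are the conditions that appear in \cite[Theorems~3--5]{Renna}.

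\subsection{Gaussian Sources}

\begin{theorem}
\label{th:gauss}
If $\mathcal S=\{a\}$, then, with probability 1, $\lim_{\sigma\to0}\MMSE(\sigma^2)=0$ if and only if $m_1\ge\tau(V_a)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

\subsection{GMM Sources}

\begin{theorem}
\label{th:suff}
If $m_1>\tau(V_a)$ for all $a\in\mathcal S$, then, with probability 1, $\lim_{\sigma\to0}\MMSE(\sigma^2)=0$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:suff}.
\end{IEEEproof}

\begin{theorem}
\label{th:nec}
With probability 1, if $\lim_{\sigma\to0}\MMSE(\sigma^2)=0$, then $m_1\ge\tau(V_a)$ for all $a\in\mathcal S$.
\end{theorem}
\begin{IEEEproof}
Revealing the labels cannot increase the error. So the MMSE is at least $p_a$ times the MMSE of the single component $a$, to which Theorem~\ref{th:gauss} applies.
\end{IEEEproof}

The proof of Theorem~\ref{th:suff} explains the extra feature. The difference between a fixed signal and a competitor from component $b$ lies in a space with at most one more dimension than $V_b$.

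\section{Conclusions}
\label{sec:concl}

The kernels enter all five theorems through the rank identity \eqref{eq:step}. What remains is a rescaling of the Bhattacharyya integral for classification, and a uniqueness argument at $\sigma=0$ for reconstruction.

The proof also applies to several side information signals, an extension raised in the conclusions of \cite{Renna}. With any number of independently measured blocks, applying \eqref{eq:step} to one block at a time gives, with probability 1,
\[
\dim\bPhi V=\min_{J}\Big\{r_J(V)+\sum_{t\notin J}m_t\Big\}.
\]
Here $J$ ranges over the sets of blocks, and $r_J(V)$ is the dimension of the projection of $V$ on the blocks in $J$. The rest of Appendix~\ref{app:zero} uses only $\bPhi\bPhi^\T=\I$. Hence Theorem~\ref{th:zero} holds with this expression in place of $\rho(V)$.

\appendices

\section{Proof of Theorem~\ref{th:zero}}
\label{app:zero}

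\begin{lemma}
\label{lem:rank}
For each fixed subspace $V$, $\dim\bPhi V=\rho(V)$ with probability 1.
\end{lemma}
\begin{IEEEproof}
If $\bL$ and $\bM$ are fixed and $\G$ is standard Gaussian with $q$ rows, then, with probability 1,
\begin{equation}
\rank[\bL;\G\bM]=\min\{\rank\bL+q,\ \rank[\bL;\bM]\}.
\label{eq:step}
\end{equation}
To see this, append the rows of $\G\bM$ to $\bL$ one at a time. Each has a density on the row space of $\bM$, so it almost surely avoids any given proper subspace of that space. Each row therefore raises the rank by one, until the span contains the row space of $\bM$.

Let the columns of $\bP=[\bP_1;\bP_2]$ be a basis of $V$, so that $\rank\bP_t=r_t$. The rank of $\bPhi\bP$ depends only on the row spaces of the kernels. We may thus replace the kernels by independent standard Gaussian matrices $\G_1,\G_2$. Apply \eqref{eq:step} to $\G_2$ given $\G_1$, and then to $\G_1$:
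\begin{align*}
\rank[\G_1\bP_1;\G_2\bP_2]
&=\min\{\rank(\G_1\bP_1)+m_2,\ \rank[\G_1\bP_1;\bP_2]\}\\
&=\min\{\min\{m_1,r_1\}+m_2,\ \min\{m_1+r_2,\ r\}\}=\rho(V).
\end{align*}
\end{IEEEproof}

Fix $\bPhi$ for which the lemma holds for all $V_a$ and $V_{ab}$. Since $\im(\bPhi\bSig\bPhi^\T)=\bPhi\im\bSig$ for positive semidefinite $\bSig$, the rank formulas follow.

Put $U_a=\bPhi V_a$ and $\bnu_a=\bPhi\bmu_a$, and let $\Q_a$ be the orthogonal projector onto $U_a^\perp$. (Here $\bnu_a=\mathbf 0$; we display it for use in Appendix~\ref{app:mean}.) The covariance $\bPhi\bSig_a\bPhi^\T+\sigma^2\I$ of $f_a$ equals $\sigma^2\I$ on $U_a^\perp$, and is positive definite on $U_a$ even at $\sigma=0$. Hence
\begin{equation}
f_a(\y)=\sigma^{\rho(V_a)-m}\,g_a(\sigma,\y)\,\exp\left(-\frac{\|\Q_a(\y-\bnu_a)\|^2}{2\sigma^2}\right),
\label{eq:factor}
\end{equation}
where $g_a$ is a constant times the Gaussian density of the component of $\y$ in $U_a$. The function $g_a$ is positive and continuous on $[0,1]\times\R^m$. On that set it is at most $C\exp(-c\|(\I-\Q_a)(\y-\bnu_a)\|^2)$, for some constants $C,c>0$.

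\emph{Step 1: splitting into pairs.} For $a=(i,k)$ and $b=(j,\ell)$, define
\[
\theta_{ab}=\sqrt{\frac{p_af_a}{F_i}\cdot\frac{p_bf_b}{F_j}}\in(0,1].
\]
Writing $\sqrt{F_iF_j}=F_iF_j/\sqrt{F_iF_j}$ and expanding the numerator gives
\begin{equation}
\Perr=\sum_{(a,b)\in\SIC}\sqrt{p_ap_b}\int\sqrt{f_af_b}\;\theta_{ab}\,d\y .
\label{eq:split}
\end{equation}

\emph{Step 2: the weights converge along lines.} Fix any $\y_0$ and $\bv$, and let $\y=\y_0+\sigma\bv$. By \eqref{eq:factor}, the logarithm of the ratio of any two component densities at $\y$ has the form
\[
\alpha\sigma^{-2}+\beta\sigma^{-1}+\kappa\log\sigma+\gamma+o(1).
\]
Any such expression has a limit in $[-\infty,\infty]$ as $\sigma\to0$. Thus $F_i/(p_af_a)$ and $F_j/(p_bf_b)$ have limits in $[1,\infty]$, and $\theta_{ab}$ has a limit in $[0,1]$.

\emph{Step 3: rescaling.} Let $W=U_a\cap U_b$, and substitute $\y=\bu+\sigma\bv$ with $\bu\in W$ and $\bv\in W^\perp$. Then $\Q_a\y=\sigma\Q_a\bv$, $\Q_b\y=\sigma\Q_b\bv$ and $d\y=\sigma^{m-\dim W}d\bu\,d\bv$. Since $\dim W=\rho(V_a)+\rho(V_b)-\rho(V_{ab})$, the total power of $\sigma$ is
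\[
\tfrac12\big(\rho(V_a)+\rho(V_b)\big)-\dim W=2d_{ab}.
\]
Therefore
\begin{equation}
\int\sqrt{f_af_b}\;\theta_{ab}\,d\y
=\sigma^{2d_{ab}}\int_W\int_{W^\perp}\sqrt{g_ag_b}\;\theta_{ab}\;
e^{-(\|\Q_a\bv\|^2+\|\Q_b\bv\|^2)/4}\,d\bv\,d\bu,
\label{eq:rescale}
\end{equation}
with $g_a$, $g_b$ and $\theta_{ab}$ evaluated at $\y=\bu+\sigma\bv$.

The quadratic form in the exponent vanishes only on $W$, so it is positive definite on $W^\perp$. Since $W\subseteq U_a$, we have $\|(\I-\Q_a)\y\|\ge\|\bu\|$. Hence $\sqrt{g_ag_b}\,\theta_{ab}$ is at most a constant times $e^{-c\|\bu\|^2/2}$ for $\sigma\le1$. By Step~2 and dominated convergence, the double integral has a finite limit. By \eqref{eq:split}, $\sigma^{-2d}\Perr$ tends to a finite limit $A$.

Finally, take a pair with $d_{ab}=d$. By \eqref{eq:bound}, $\Perr\ge\sqrt{p_ap_b}\int\sqrt{f_af_b}\,d\y$. This integral is \eqref{eq:rescale} with $1$ in place of $\theta_{ab}$, and then the limiting integrand is strictly positive. So $A>0$. \hfill\IEEEQED

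\section{Proof of Corollary~\ref{cor:regions}}
\label{app:regions}

We first note that, for every subspace $V$ and integer $q$,
\begin{equation}
\min\{r,\ r_1+m_2\}\le q+\min\{r_2,m_2\}\iff q\ge\tau(V).
\label{eq:equiv}
\end{equation}
If $q\ge r_1$, both statements hold, because $q+r_2\ge r$ and $q+m_2\ge r_1+m_2$. If $q<r_1$, then $r_1+m_2>q+\min\{r_2,m_2\}$, and both statements reduce to $q\ge r-\min\{r_2,m_2\}$.

\begin{lemma}
\label{lem:grow}
For $V\subseteq V'$, we have $\rho(V')>\rho(V)$ if and only if $(m_1,m_2)\in\mathcal R(V,V')$.
\end{lemma}
\begin{IEEEproof}
Assume $V\ne V'$. On passing to $V'$, each of the four terms in \eqref{eq:rho} increases or stays fixed. The minimum increases exactly when, at $V$, the least of the increasing terms is smaller than the least of the fixed terms.

In Case~1 this reads $\min\{r,r_1+m_2,m_1+r_2\}<m_1+m_2$. In Case~2 it reads $r<\min\{r_1+m_2,m_1+r_2,m_1+m_2\}$. These are the first two rows of the table. In Case~3 it reads $\min\{r,r_1+m_2\}<m_1+\min\{r_2,m_2\}$. By \eqref{eq:equiv} with $q=m_1-1$, this means $m_1>\tau(V)$, which is the third row. Case~4 is symmetric.
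\end{IEEEproof}

By Theorem~\ref{th:zero}, the bound vanishes if and only if $d_{ab}>0$ for all $(a,b)\in\SIC$. Now $4d_{ab}$ is the sum of the nonnegative numbers $\rho(V_{ab})-\rho(V_a)$ and $\rho(V_{ab})-\rho(V_b)$. Apply Lemma~\ref{lem:grow} to each. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:mean}}
\label{app:mean}

Equation \eqref{eq:factor} and Steps~1 and~2 of Appendix~\ref{app:zero} hold for arbitrary means. In Step~3 we shift the origin. Write $\bnu_b-\bnu_a=\h+\bu_a+\bu_b$, with $\bu_a\in U_a$, $\bu_b\in U_b$ and $\h\perp U_a+U_b$. Then $\|\h\|=\delta_{ab}$. Put
\[
\z=\bnu_a+\bu_a+\h/2=\bnu_b-\bu_b-\h/2,
\]
and substitute $\y=\z+\bu+\sigma\bv$. We get
\[
\Q_a(\y-\bnu_a)=\h/2+\sigma\Q_a\bv,\qquad \Q_b(\y-\bnu_b)=-\h/2+\sigma\Q_b\bv .
\]
Since $\h^\T\Q_a\bv=\h^\T\bv=\h^\T\Q_b\bv$, the squared norms of these vectors add up to $\delta_{ab}^2/2+\sigma^2(\|\Q_a\bv\|^2+\|\Q_b\bv\|^2)$. So \eqref{eq:rescale} holds with the additional factor $e^{-\delta_{ab}^2/(8\sigma^2)}$.

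We have $\|(\I-\Q_a)(\y-\bnu_a)\|\ge\|\bu+\bu_0\|$, where $\bu_0$ is the projection of $\z-\bnu_a$ on $W$. The integrable majorant is thus only translated, and the double integral again converges. In \eqref{eq:split}, the pairs with $\delta_{ab}>\delta$, or with $\delta_{ab}=\delta$ and $d_{ab}>d$, are negligible. Any of the remaining pairs gives $A>0$, as before. This proves \eqref{eq:mean}.

Lastly, $\delta_{ab}>0$ means that $\bPhi(\bmu_a-\bmu_b)\notin\bPhi V_{ab}$. Equivalently, adjoining $\bmu_a-\bmu_b$ to $V_{ab}$ increases the dimension of its image under $\bPhi$. Apply Lemmas~\ref{lem:rank} and~\ref{lem:grow}. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:gauss}}
\label{app:gauss}

The first lemma holds for every source in our model, and removes $\sigma$ from the problem.

\begin{lemma}
\label{lem:cont}
For every $\bPhi$, $\lim_{\sigma\to0}\MMSE(\sigma^2)=\MMSE(0)=\E\|\bar\x_1-\E[\bar\x_1|\bPhi\bar\x]\|^2$.
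\end{lemma}
\begin{IEEEproof}
Revealing $\w$ turns the problem into that of estimating $\bar\x_1$ from $\bPhi\bar\x$, so $\MMSE(\sigma^2)\ge\MMSE(0)$. Conversely, bounded continuous functions are dense in $L^2$ of the law of $\bPhi\bar\x$. Given $\epsilon>0$, we can thus choose such a function $\psi$ with $\E\|\bar\x_1-\psi(\bPhi\bar\x)\|^2<\MMSE(0)+\epsilon$. As $\sigma\to0$, we have $\x_1\to\bar\x_1$ and $\psi(\bPhi\x)\to\psi(\bPhi\bar\x)$ in $L^2$. Hence $\limsup\MMSE(\sigma^2)\le\MMSE(0)+\epsilon$.
\end{IEEEproof}

\begin{lemma}
\label{lem:null}
For each fixed subspace $V$, the following holds with probability 1: $m_1\ge\tau(V)$ if and only if every $\bv\in V$ with $\bPhi\bv=\mathbf 0$ has $\bv_1=\mathbf 0$.
\end{lemma}
\begin{IEEEproof}
Let $\bP$ be as in Lemma~\ref{lem:rank}. The second property says that the inclusion $\Null[\bP_1;\bPhi_2\bP_2]\subseteq\Null(\bPhi\bP)$ is an equality, that is, that the two matrices have equal rank. By \eqref{eq:step} and Lemma~\ref{lem:rank}, their ranks are $\min\{r,r_1+m_2\}$ and $\rho(V)$. By \eqref{eq:rho} and \eqref{eq:equiv}, these agree exactly when $m_1\ge\tau(V)$.
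\end{IEEEproof}

For a Gaussian source, write $\bar\x=\bmu_a+\bP\z$ with $\im\bP=V_a$ and $\z\sim\mathcal N(\mathbf 0,\I)$. Let $\z'$ be the projection of $\z$ on $\Null(\bPhi\bP)$. Observing $\bPhi\bar\x$ amounts to observing $\z-\z'$, which is independent of $\z'$. So $\MMSE(0)=\E\|\bP_1\z'\|^2$, which is zero exactly when $\bP_1$ vanishes on $\Null(\bPhi\bP)$. Lemmas~\ref{lem:cont} and~\ref{lem:null} complete the proof. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:suff}}
\label{app:suff}

By Lemma~\ref{lem:cont}, it suffices to recover $\bar\x_1$ from $\bPhi\bar\x$ almost surely. Order $\mathcal S$ arbitrarily. Given $\y$, let the decoder take the first $b$ with $\y\in\bPhi(\bmu_b+V_b)$, and output the first block of
\[
\bxi'=\bmu_b+\bSig_b(\bPhi\bSig_b)^\dagger(\y-\bPhi\bmu_b).
\]
If there is no such $b$, let it output zero. This rule is a Borel function of $(\bPhi,\y)$, and $\bxi'$ is a point of $\bmu_b+V_b$ with $\bPhi\bxi'=\y$.

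Fix a point $\bxi\in\bigcup_a(\bmu_a+V_a)$, and put $V_b'=V_b+\spn(\bxi-\bmu_b)$ for each $b\in\mathcal S$. Adjoining one vector increases $r$ and $r_1$ by at most one, and does not decrease $r_2$. So
\[
\tau(V_b')\le\tau(V_b)+1\le m_1 .
\]
On input $\bPhi\bxi$, the decoder finds some $b$, and $\bxi'-\bxi\in V_b'\cap\Null\bPhi$. By Lemma~\ref{lem:null}, applied to the finitely many spaces $V_b'$, it outputs $\bxi_1$ for almost every $\bPhi$.

This holds for each fixed $\bxi$, and $\bar\x$ is independent of $\bPhi$. By Fubini's theorem, for almost every $\bPhi$ the decoder outputs $\bar\x_1$ almost surely. Hence $\MMSE(0)=0$. \hfill\IEEEQED

\begin{thebibliography}{10}

\bibitem{Renna}
F.~Renna, L.~Wang, X.~Yuan, J.~Yang, G.~Reeves, R.~Calderbank, L.~Carin, and M.~R.~D. Rodrigues, ``Classification and reconstruction of high-dimensional signals from low-dimensional features in the presence of side information,'' arXiv:1412.0614.

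\bibitem{Reboredo}
H.~Reboredo, F.~Renna, R.~Calderbank, and M.~R.~D. Rodrigues, ``Compressive classification of a mixture of Gaussians: Analysis, designs and geometrical interpretation,'' arXiv:1401.6962.

\bibitem{RennaRec}
F.~Renna, R.~Calderbank, L.~Carin, and M.~R.~D. Rodrigues, ``Reconstruction of signals drawn from a Gaussian mixture from noisy compressive measurements,'' arXiv:1307.0861.

\bibitem{Rado}
R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, pp.~83--89, 1942.

\bibitem{Lovasz}
L.~Lov\'asz, ``Flats in matroids and geometric graphs,'' in \emph{Combinatorial Surveys}. Academic Press, 1977, pp.~45--86.

\bibitem{WuMMSE}
Y.~Wu and S.~Verd\'u, ``Functional properties of minimum mean-square error and mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~3, pp.~1289--1301, 2012.

\bibitem{Domanovitz}
E.~Domanovitz and A.~Khina, ``Markovian continuity of the MMSE,'' arXiv:2504.14659.

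\bibitem{Baron}
D.~Baron, M.~F. Duarte, M.~B. Wakin, S.~Sarvotham, and R.~G. Baraniuk, ``Distributed compressive sensing,'' arXiv:0901.3403.

\bibitem{WuRenyi}
Y.~Wu and S.~Verd\'u, ``R\'enyi information dimension: Fundamental limits of almost lossless analog compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~8, pp.~3721--3748, 2010.

\bibitem{Alberti}
G.~Alberti, H.~B\"olcskei, C.~De~Lellis, G.~Koliander, and E.~Riegler, ``Lossless analog compression,'' arXiv:1803.06887.

\end{thebibliography}

\end{document}
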